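\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ls}{\log^\sharp}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title[Stochastic completeness and volume growth]{On stochastic completeness and volume growth for graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph that carries an intrinsic pseudo metric with finite balls is stochastically complete if its volume growth passes Grigor'yan's integral test. This note gives a short elementary proof of this theorem of Huang, Keller and Schmidt in its full generality. We truncate a bounded solution to $\cL u+u=0$ by a moving parabola in the distance. The mass above the parabola satisfies a linear differential inequality, and integrating this inequality proves the theorem.
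\end{abstract}

\maketitle

\section*{Introduction}

Brownian motion on a complete Riemannian manifold may reach infinity in finite time, as Azencott \cite{Az74} discovered. Grigor'yan \cite{Gri86} found the sharp volume condition that excludes this: the manifold is stochastically complete if $r/\log\operatorname{vol}(B_r)$ is not integrable at infinity. He derived it from a uniqueness class for the heat equation, see also \cite{Gri99}, and Sturm \cite{Stu94} carried the argument over to strongly local Dirichlet forms.

For graphs, the examples of Wojciechowski \cite{Woj11} show that the test is false for the combinatorial distance, so volume has to be measured with an intrinsic metric. After a first criterion of this kind by Grigor'yan/Huang/Masamune \cite{GHM12}, the sharp test was obtained under additional assumptions by Folz \cite{Fol14} and reproved by Huang \cite{Hua14}, both by means of metric graphs. Huang/Keller/Schmidt \cite{HKS20} then established it for every intrinsic pseudo metric with finite balls. Since Grigor'yan's uniqueness class fails on graphs \cite{Hua12}, they delete the long edges, subdivide the others, prove a uniqueness class for the new graph and transfer the conclusion back.

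Two recent proofs work with the resolvent instead. Gu/Hao/Huang/Sun \cite{GHHS26} treat locally finite graphs with path metrics by decomposing the current of the Green function into paths. Ding/Huang/Liu/Zhou \cite{DHLZ26} treat regular Dirichlet forms without killing. Their result contains the theorem of \cite{HKS20}, and their proof is the simplest earlier one known to us. They bound the flux of a truncated resolvent through a cut-off function from below, estimate the energy of the resolvent against its logarithm, link the two by a weighted Cauchy--Schwarz inequality, and average over cut-off functions of all radii. Their use of capacities and their removal of long jumps can be dispensed with if one only wants the volume test on graphs, but these four steps remain.

The aim of this note is a proof with only two steps. Let $u$ be a bounded solution to $\cL u+u=0$ and let $\rho$ be the distance to a fixed vertex. First, we test the equation against
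\[
 (u-h-\rho^2/s)_+,
\]
the part of $u$ above a parabola, and complete a square on each edge. Secondly, we increase $s$ and $h$ together and differentiate the mass of this function. The first step says that widening the parabola makes the mass grow exponentially. The volume condition says that we can meanwhile lift the parabola above $\sup u$ at an arbitrarily small cost. Hence, there was no mass to begin with. No Green function, logarithmic energy estimate, Cauchy--Schwarz inequality or averaging of cut-off functions is involved, and long edges need no separate treatment.

The ingredients have classical origins. Testing against truncations of the solution is the method of De Giorgi and Stampacchia, see \cite{Sta65}. The function $\rho^2/s$ is the exponent of the Gaussian weight used by Aronson \cite{Aro67} and Grigor'yan \cite{Gri86,Gri99}. Working on a superlevel set on which $-\cL u$ is bounded below by a positive constant is the idea behind the weak Omori--Yau principle, which Pigola/Rigoli/Setti \cite{PRS05} used to derive volume criteria on manifolds and Huang \cite{Hua11} adapted to graphs. What we add is the moving parabola and the resulting monotone quantity. We claim neither the capacity criteria of \cite{GHHS26,DHLZ26} nor the uniqueness class for the heat equation of \cite{HKS20}.

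\section{Set-up and main result}

We use the setting of \cite{HKS20}. Let $X$ be a countable set and let $m:X\to(0,\infty)$, viewed as a measure on $X$. A \emph{graph} over $(X,m)$ is a symmetric function $b:X\times X\to[0,\infty)$ such that $b(x,x)=0$ and $\sum_{y}b(x,y)<\infty$ for all $x\in X$. Its formal Laplacian acts on bounded functions by
\[
 \cL u(x)=\frac1{m(x)}\sum_{y\in X}b(x,y)(u(x)-u(y)).
\]
Let $L$ be the self-adjoint operator on $\ell^2(X,m)$ associated with the closure of the form $\frac12\sum_{x,y}b(x,y)(\varphi(x)-\varphi(y))^2$ on the finitely supported functions. Its semigroup extends to bounded functions, and the graph is \emph{stochastically complete} if $e^{-tL}1=1$ for all $t>0$.

The only outside fact in our proof is that $v_t=e^{-tL}1$ solves the heat equation, see \cite{KL12}. Precisely, for every $x\in X$ the function $t\mapsto v_t(x)$ is continuously differentiable on $(0,\infty)$ and
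\begin{equation}\label{eq:heat}
 0\le v_t(x)\le1,\qquad \partial_tv_t(x)=-\cL v_t(x),\qquad \lim_{t\to0+}v_t(x)=1.
\end{equation}

A pseudo metric $d:X\times X\to[0,\infty)$ is \emph{intrinsic} if
\[
 \sum_{y\in X}b(x,y)d(x,y)^2\le m(x),\qquad x\in X.
\]
We fix $o\in X$ and write $\rho=d(o,\cdot)$ and $B_r=\{\rho\le r\}$. Furthermore, $a_+=\max\{a,0\}$ and $\ls a=\max\{\log a,1\}$.

The result to be proven is the main theorem of \cite{HKS20}.

\begin{theorem}\label{thm:main}
Suppose that the graph $b$ over $(X,m)$ has an intrinsic pseudo metric for which all balls $B_r$ are finite and
\begin{equation}\label{eq:VG}
 \int_1^\infty\frac{r}{\ls m(B_r)}\,dr=\infty. \tag{VG}
\end{equation}
Then the graph is stochastically complete.
\end{theorem}

There is no assumption of local finiteness, connectedness, bounded jump size or a lower bound on $m$. We prove the theorem in the following form, from which it follows by a Laplace transform.

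\begin{theorem}[Uniqueness of bounded solutions]\label{thm:unique}
Under the assumptions of Theorem~\ref{thm:main}, every bounded function $u:X\to\R$ with $\cL u+u=0$ vanishes.
\end{theorem}

\section{The basic estimate}

In this section we bound the mass of a solution above a fixed parabola. The volume growth plays no role yet.

\begin{lemma}[Basic estimate]\label{lem:basic}
Let $d$ be an intrinsic pseudo metric with finite balls and let $u$ be a bounded solution to $\cL u+u=0$. For $s\ge1$ and $h\ge3$ the function $w=(u-h-\rho^2/s)_+$ satisfies
\[
 \sum_{x\in X}w(x)m(x)\le\sum_{x:\,w(x)>0}\frac{\rho(x)^2}{2s^2}\,m(x).
\]
\end{lemma}

\begin{proof}
Since $u$ is bounded and balls are finite, $w$ has finite support and all sums below converge absolutely. We have $-\cL u=u>3$ wherever $w>0$. Together with the symmetry of $b$ this gives
\begin{align*}
 3\sum_{x\in X}w(x)m(x)&\le\sum_{x,y\in X}b(x,y)w(x)(u(y)-u(x))\\
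 &=\sum_{x,y:\,w(x)>w(y)}b(x,y)(w(x)-w(y))(u(y)-u(x)).
\end{align*}
Fix a pair in the last sum and write $a=w(x)-w(y)$ and $d=d(x,y)$, so that $0<a\le w(x)$. The inequality $u\le w+h+\rho^2/s$ holds at $y$ and is an equality at $x$. As $\rho(y)\le\rho(x)+d$, we get
\[
 u(y)-u(x)\le\frac{2\rho(x)d+d^2}{s}-a.
\]
We multiply by $a$, complete the square and use $a/s\le w(x)$ to find
\[
 a\,(u(y)-u(x))\le\Big(\frac{2\rho(x)d}{s}\,a-a^2\Big)+\frac as\,d^2
 \le\Big(\frac{\rho(x)^2}{s^2}+w(x)\Big)d^2.
\]
Since the pseudo metric is intrinsic, summation yields
\[
 3\sum_{x\in X}w(x)m(x)\le\sum_{x:\,w(x)>0}\Big(\frac{\rho(x)^2}{s^2}+w(x)\Big)m(x),
\]
which is the claim.
\end{proof}

\section{Moving parabolas and stochastic completeness}

In this section we let the parabola move and prove both theorems. The point is that $(\rho/s)^2$, which appears on the right hand side of the basic estimate, equals $-\partial_s(\rho^2/s)$.

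\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Choose $M>0$ with $u\le M$. Fix $0<\eps<1$ and let $f(r)=\ls(m(B_r)/\eps)$. This function is nondecreasing and satisfies $1\le f(r)\le(1-\log\eps)\ls m(B_r)$. So, by \eqref{eq:VG} there is $R>0$ with $\int_0^R r/f(r)\,dr=M$. For $s\ge1$ we define
\[
 r_s=\sup\{r\in[0,R]\mid f(r)\le s\},\qquad
 h(s)=3+\int_1^s\frac{r_\sigma^2}{2\sigma^2}\,d\sigma,
\]
where $\sup\emptyset=0$. Every ball of radius less than $r_s$ has measure at most $\eps e^s$. Hence,
\begin{equation}\label{eq:small}
 m(\{\rho<r_s\})\le\eps e^s.
\end{equation}
Moreover, Fubini's theorem gives
\begin{equation}\label{eq:height}
 \lim_{s\to\infty}h(s)=3+\int_0^R r\int_{f(r)}^\infty\frac{d\sigma}{\sigma^2}\,dr=3+M.
\end{equation}

Now consider
\[
 w_s=\big(u-h(s)-\rho^2/s\big)_+,\qquad S(s)=\sum_{x\in X}w_s(x)m(x).
\]
On every bounded interval $S$ is a finite sum of Lipschitz functions, and $S(s)=0$ for large $s$ by \eqref{eq:height}. For almost every $s$ we have $h'(s)=r_s^2/(2s^2)$, which is at most $\rho(x)^2/(2s^2)$ unless $\rho(x)<r_s$. Thus, \eqref{eq:small} and Lemma~\ref{lem:basic} show that, almost everywhere,
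\begin{align*}
 S'(s)&=\sum_{x:\,w_s(x)>0}\Big(\frac{\rho(x)^2}{s^2}-h'(s)\Big)m(x)\\
 &\ge\sum_{x:\,w_s(x)>0}\frac{\rho(x)^2}{2s^2}\,m(x)-\eps e^sh'(s)
 \;\ge\;S(s)-\eps e^sh'(s).
\end{align*}
In other words, $e^{-s}S(s)+\eps h(s)$ is nondecreasing. Comparing its value at $s=1$ with its limit as $s\to\infty$, we obtain
\[
 \sum_{x\in X}\big(u(x)-3-\rho(x)^2\big)_+m(x)=S(1)\le e\,\eps M.
\]
As $\eps$ was arbitrary, $u\le3+\rho^2$. The same bound holds for the bounded solution $cu$ for every $c\in\R$, and therefore $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v_t=e^{-tL}1$ and $u=\int_0^\infty e^{-t}(1-v_t)\,dt$. Then $0\le u\le1$. Since $\sum_yb(x,y)<\infty$, we may apply $\cL$ under the integral. By \eqref{eq:heat} and an integration by parts,
\[
 \cL u=-\int_0^\infty e^{-t}\,\partial_t(1-v_t)\,dt=-u.
\]
Theorem~\ref{thm:unique} gives $u=0$. The integrand defining $u$ is nonnegative and continuous in $t$, so $v_t=1$ for all $t>0$.
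\end{proof}

\begin{remark}
The set $\{w_s>0\}$ consists of the vertices where $u>h(s)$ and $\exp(-\rho^2/(u-h(s)))>e^{-s}$. It is thus a superlevel set of a Gaussian weight in which the solution $u$ takes the place of time. With actual time in that place, the weight changes by an uncontrolled factor along a long edge, which is why the jump size has to be restricted in \cite{HKS20}. Here the increment of the weight is tied to the increment of $u$, and the resulting term $-a^2$ in the proof of Lemma~\ref{lem:basic} is available on edges of any length.
\end{remark}

\section{An example and sharpness of the test}

The sharpness of \eqref{eq:VG} is well known, see \cite{Gri99,Fol14}. We recall it by an example, which is not needed for the proofs above.

Let $\beta\ge0$, $X=\N_0$, $o=0$ and $\ell_n=(n+2)^{-1/2}(\log(n+2))^{-\beta/2}$. We set
\[
 m(n)=2^{n+1},\qquad b(n,n+1)=b(n+1,n)=2^n\ell_n^{-2},
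\]
and $b=0$ otherwise. The path metric with $d(n,n+1)=\ell_n$ is intrinsic, since $2^{n-1}+2^n\le m(n)$. For large $n$ the distance $\rho(n)$ is comparable to $n^{1/2}(\log n)^{-\beta/2}$. Hence, balls are finite and $\log m(B_r)$ is comparable to $r^2(\log r)^\beta$ for large $r$. So, \eqref{eq:VG} holds exactly for $\beta\le1$.

The solution to $\cL u+u=0$ with $u(0)=1$ is given by the recursion
\[
 b(n,n+1)(u(n+1)-u(n))=\sum_{k=0}^nu(k)m(k).
\]
It is increasing, and thus $u(n+1)\le(1+4\ell_n^2)u(n)$. For $\beta>1$ we have $\sum_n\ell_n^2<\infty$, so $u$ is bounded. A graph that admits a nonzero bounded solution to $\cL u+u=0$ is stochastically incomplete \cite[Theorem~1]{KL12}. Therefore, both theorems fail in this family as soon as \eqref{eq:VG} does.

\end{document}
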